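\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title[On the radial Komatu-Loewner equation]%
{On the existence theorem for the radial Komatu-Loewner equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the existence theorem of Bauer and Friedrich for the radial Komatu-Loewner equation in multiply connected domains. First, we show that the vector field on moduli space is locally Lipschitz, using one Cauchy integral and the open mapping theorem. Then, we read off from a single change of coordinate that the flow never meets the slits. Finally, we deduce from Hurwitz's theorem that the motion of the moduli can end only when a slit reaches the unit circle.
\end{abstract}

\maketitle

\section{Introduction}

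In this paper we reprove the main existence theorem of Bauer and Friedrich, \cite[Theorem 6.1]{BF}, on which their construction of radial SLE in multiply connected domains rests. The theorem starts from a disk with concentric circular slits and a continuous motion on the unit circle. It asserts that the equations for the slits have a unique solution, that this solution lasts until a slit reaches the unit circle, and that the radial Komatu-Loewner equation then generates the canonical mappings of a decreasing family of domains. We prove all three assertions, together with the local Lipschitz property of the vector field.

The Lipschitz property is the central difficulty, because the velocity of a slit is the value of a conformal map at its tips, where that map has square root singularities. In \cite{BF} one slit domain is carried onto another by a smooth change of variables, and the Green functions are compared by Garabedian's method of interior variation, \cite{Ga}. This requires a parametrix for an operator with variable coefficients, second derivatives of the Green function up to the boundary, and singular integrals. We instead identify the two domains \emph{conformally}: by an explicit map near each slit, and by the identity elsewhere. The difference of the two vector fields then has a small jump across a curve around each slit, far from the tips. A Cauchy integral removes the jump. What remains is a bounded holomorphic function whose real part is almost constant on each boundary component, and the open mapping theorem forces such a function to be almost constant.

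The paper is organized in four further sections. In Section \ref{S:standard} we recall the vector field, introduce a coordinate which opens a slit, and obtain an a priori bound. In Section \ref{S:variation} we prove the Lipschitz estimate. In Section \ref{S:rkl} we solve the radial Komatu-Loewner equation along a given motion of the moduli. In Section \ref{S:mm} we determine the lifetime of that motion and obtain the result, Theorem \ref{T:main}. Beyond the definition of the vector field we use only textbook function theory and the Picard-Lindel\"of theorem.

The most detailed earlier treatments we know concern the chordal equation. There the Lipschitz property was proved by Chen, Fukushima and Rohde, \cite[Theorem 9.1]{CFR}, again by interior variation. The flow was constructed by Chen and Fukushima, \cite[Section 5]{CF}, who treat the two sides and the tips of a slit in separate local coordinates. The lifetime was determined by Murayama, \cite{Mu}, by passing to an ordinary Loewner chain as in \cite{CFS} and using a kernel theorem; he shows moreover that the slits approach the driving point. In \cite{BF} the flow is referred to the simply connected case, and the lifetime rests on a claim, made within the proof, that the Lipschitz constant depends only on the distance from the driving point to the slits. That claim is not part of the theorem, and we neither use nor prove it.

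Several ingredients are borrowed. The use of Koebe's theorem in Lemma \ref{L:bound} follows \cite[Section 3.1]{Mu}, as does the plan of showing that the limiting moduli are non-degenerate. Removing a jump by a Cauchy integral is classical. Our use of the open mapping theorem is a quantitative form of the classical uniqueness argument for parallel slit mappings, see \cite{Ah,Ne}.

\section{Standard domains and the vector field}\label{S:standard}

Let $\mathcal M\subset\mathbb R^{3n-3}$ be the open set of all $M=(m_j,\theta_j,\theta_j')_{j=1}^{n-1}$ such that $0<m_j<1$, $0<\theta_j'-\theta_j<2\pi$, and the slits
\[
	C_j=\{m_je^{i\theta}:\theta_j\le\theta\le\theta_j'\}
\]
are pairwise disjoint. The {\em standard domain} with moduli $M$ is $D=D(M)=\mathbb D\setminus\bigcup_jC_j$. We put $m_+=\max_jm_j$, with $m_+=0$ if $n=1$. The {\em canonical mapping} of a domain containing $0$ is its conformal map onto a standard domain which fixes $0$, has positive derivative there, and takes the outer boundary component to $S^1$.

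Denote by $G$ the Green function of $D$, by $\boldsymbol\omega$ the vector of harmonic measures of the slits, and by $\mathbf P$ their period matrix. For $\xi\in S^1$, the vector field of \cite{BF} is the holomorphic function $\Psi=\Psi_M(\cdot,\xi)$ on $D$ with $\Im\Psi(0)=0$ and
\[
	\Re\Psi(z)=-\frac{\partial G(\xi,z)}{\partial n_\xi}
	-\boldsymbol\omega(z)^T\mathbf P^{-1}\frac{\partial\boldsymbol\omega(\xi)}{\partial n}.
\]
Set $S_\xi(z)=(\xi+z)/(\xi-z)$. The first term is the Poisson kernel of $D$, that is, $\Re S_\xi$ minus the harmonic function which equals $\Re S_\xi$ on the slits and $0$ on $S^1$. The second term is the combination of harmonic measures which cancels its periods. All we need from this formula is the boundary behavior
\begin{equation}\label{E:boundary}
	\Re\Psi\to c_j\ \text{ at }C_j,\qquad \Re(\Psi-S_\xi)\to0\ \text{ at }S^1,
\end{equation}
where $c_j=-(\mathbf P^{-1}\partial\boldsymbol\omega(\xi)/\partial n)_j$. By reflection in $S^1$, the function $\Psi$ extends to the domain $\widehat D$ obtained by removing the slits and their mirror images from the sphere. The extension satisfies $\Psi(1/\bar z)=-\overline{\Psi(z)}$, and $\Psi-S_\xi$ is holomorphic in $\widehat D$.

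To open the slit $C_j$, put $a_j=(\theta_j'+\theta_j)/2$, $b_j=(\theta_j'-\theta_j)/2$, and
\[
	\lambda_j(w)=m_j\exp\Bigl(ia_j+ib_j\,\frac{w+w^{-1}}{2}\Bigr).
\]
This function maps the unit circle onto $C_j$, and $\pm1$ to the tips. For $\rho>1$ close to $1$ it maps $\{1<|w|<\rho\}$ conformally onto a {\em collar} $U_j\subset D$, and the sets $U_j\cup C_j$ are Jordan domains with disjoint closures in $\mathbb D\setminus\{0\}$. One $\rho$ serves for all $M$ in a compact subset of $\mathcal M$. By \eqref{E:boundary}, the function $\psi_j=\Psi\circ\lambda_j$ extends holomorphically to the annulus $A=\{1/\rho<|w|<\rho\}$, with
\begin{equation}\label{E:reflect}
	\psi_j(1/\bar w)=2c_j-\overline{\psi_j(w)}.
\end{equation}
The values of $\Psi$ at the tips $m_je^{i\theta_j}$ and $m_je^{i\theta_j'}$ are $\psi_j(-1)$ and $\psi_j(1)$.

\begin{lemma}[A priori bound]\label{L:bound}
We have $\Re\Psi>0$ in $D$, $\Psi(0)=1$, and
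\begin{equation}\label{E:bound}
	|\Psi(z)-1|\le\frac{8}{\min(|z-\xi|,\,1-m_+)},\qquad z\in\widehat D\setminus\{\xi\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\Re p$ differs from all the numbers $\pm c_j$. Near each boundary component of $\widehat D$ the real part of $\Psi-p$ has constant sign, so the argument of $\Psi-p$ does not change around that component. Hence $\Psi-p$ has as many zeros in $\widehat D$ as poles, namely one. Such $p$ are dense and $\Psi$ is an open map, so $\Psi$ is one-to-one. A zero of $\Re\Psi$ at $z\in D$ would give $\Psi(z)=\Psi(1/\bar z)$, so there is none. As $\Re\Psi$ is positive on the radius near $\xi$, it is positive in $D$.

The residue theorem, applied to $(\Psi-S_\xi)\,dz/z$, gives
\[
	2\pi(\Psi(0)-1)=\int_{S^1}(\Psi-S_\xi)\,d\arg z-\sum_j\int_{|w|=1}\psi_j\,d\arg\lambda_j.
\]
By \eqref{E:boundary} the right-hand side has real part $-\sum_jc_j\int d\arg\lambda_j=0$. Thus $\Psi(0)=1$.

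Koebe's theorem states that a univalent function $h$ on the disk $B(\xi,d)$ covers the disk of radius $d|h'(\xi)|/4$ about $h(\xi)$. Take $d=\min(|z-\xi|,1-m_+)$, so that $B(\xi,d)\subset\widehat D\setminus\{0\}$, and take $h=1/(\Psi-1)$. Then $h(\xi)=0$ and $|h'(\xi)|=1/2$. Since $h$ is one-to-one on all of $\widehat D$ and $z\notin B(\xi,d)$, we get $|h(z)|\ge d/8$.
\end{proof}

Two consequences hold uniformly for $\xi\in S^1$ and $M$ in a compact subset of $\mathcal M$. By \eqref{E:reflect}, $\psi_j$ is bounded on $A$. By Cauchy's estimate, $\Psi'$ is bounded at points which keep a fixed distance from $\xi$ and from $\partial\widehat D$.

\section{Variation of the vector field}\label{S:variation}

We compare the vector fields belonging to two pairs $(M,\xi)$ and $(M^*,\xi^*)$. A star marks the objects attached to the second pair, and
\[
	\epsilon=|M-M^*|+|\xi-\xi^*|.
\]

\begin{lemma}[Lipschitz estimate]\label{L:lipschitz}
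Let $M^\circ\in\mathcal M$ and let $E\subset D(M^\circ)$ be compact. There is a neighborhood $\mathcal U$ of $M^\circ$ such that, uniformly for $M,M^*\in\mathcal U$ and $\xi,\xi^*\in S^1$,
\[
	\Psi-\Psi^*=O(\epsilon)\ \text{ on }E,\qquad
	\psi_j-\psi_j^*=O(\epsilon)\ \text{ on }\{|w|=1\}.
\]
\end{lemma}

\begin{proof}
Choose $\rho$ for a compact neighborhood of $M^\circ$, so close to $1$ that the collars of $M^\circ$ miss $E$. In the $j$-th collar of $M^\circ$ fix a smooth, positively oriented Jordan curve $\Gamma_j$ around the slit, and a thin closed ring $R_j$ which has smooth boundary and contains $\Gamma_j$ in its interior. If $\mathcal U$ is small, then for every $M\in\mathcal U$ the ring $R_j$ lies in $U_j$, surrounds $C_j$, and keeps a fixed distance from $\partial D$.

The map $\phi_j=\lambda_j^*\circ\lambda_j^{-1}$ takes $U_j$ conformally onto $U_j^*$, and $\phi_j(z)-z=O(\epsilon)$ because $\lambda_j$ depends smoothly on $M$. On $D\setminus\bigcup_j\Gamma_j$ define
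\[
	F=\begin{cases}
		\Psi-\Psi^*\circ\phi_j&\text{inside }\Gamma_j,\\
		(\Psi-S_\xi)-(\Psi^*-S_{\xi^*})&\text{outside all the curves.}
	\end{cases}
\]
Then $F$ is bounded and $F(0)=0$. By \eqref{E:boundary}, $\Re F$ tends to $0$ at $S^1$ and to $c_j-c_j^*$ at $C_j$. Both expressions for $F$ are holomorphic on $R_j$, and their difference is
\[
	\delta_j=\Psi^*-\Psi^*\circ\phi_j+S_\xi-S_{\xi^*}.
\]
For small $\mathcal U$, the segment from $z\in R_j$ to $\phi_j(z)$ also keeps a fixed distance from $\partial D^*$, so $(\Psi^*)'$ is uniformly bounded on it. Hence $\delta_j=O(\epsilon)$ on $R_j$.

We remove the jumps by means of
\[
	H(z)=\sum_j\frac1{2\pi i}\int_{\Gamma_j}\frac{\delta_j(\zeta)}{\zeta-z}\,d\zeta .
\]
The contour $\Gamma_j$ may be moved to the outer edge of $R_j$ when $z$ is inside $\Gamma_j$, and to the inner edge when $z$ is outside. This shows that $H=O(\epsilon)$ everywhere off the curves. By Cauchy's formula for $R_j$, it also shows that $H$ has the jump $\delta_j$ across $\Gamma_j$. Therefore $f=F-H$ extends to a bounded holomorphic function on $D$, with $f(0)=O(\epsilon)$. At each of the $n$ boundary components of $D$, the cluster values of $\Re f$ lie in an interval of length $O(\epsilon)$.

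If $f$ is not constant, then $f(D)$ is a bounded open set. Every vertical line which meets $f(D)$ therefore meets its boundary, and this boundary consists of cluster values of $f$ at $\partial D$. So the interval $\Re f(D)$ is covered by $n$ intervals of length $O(\epsilon)$. Whether or not $f$ is constant, we conclude that
\begin{equation}\label{E:real}
	\Re f=O(\epsilon)\quad\text{throughout }D.
\end{equation}
In particular $c_j-c_j^*=O(\epsilon)$.

For small $\mathcal U$, the points of $E$ and of the $\Gamma_j$ can be joined to $0$ by paths of bounded length which keep a fixed distance from $\partial D$. The elementary bound $|f'(z)|\le2\sup|\Re f|/\operatorname{dist}(z,\partial D)$ and \eqref{E:real} then give $f=O(\epsilon)$ at these points. Thus $F=O(\epsilon)$ on $E$ and on the inner side of each $\Gamma_j$.

The first assertion follows, since $S_\xi-S_{\xi^*}=O(\epsilon)$ on $E$. For the second, $\psi_j-\psi_j^*=F\circ\lambda_j$ is $O(\epsilon)$ on the curve $\lambda_j^{-1}(\Gamma_j)$, which surrounds the unit circle. By \eqref{E:reflect} it is also $O(\epsilon)$ on the mirror image of that curve. The maximum principle between the two curves completes the proof.
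\end{proof}

Hence $\Psi_M(z,\xi)$ is jointly continuous in $(M,z,\xi)$, and the numbers $c_j$ and $\psi_j(\pm1)$ are locally Lipschitz functions of $(M,\xi)$.

\section{Radial Komatu-Loewner equation}\label{S:rkl}

Let $\xi:[0,\infty)\to S^1$ be continuous. The equations of \cite{BF} for the moduli are
\begin{equation}\label{E:mm}
	\partial_t\ln m_j=c_j,\qquad
	\partial_t\theta_j=\Im\psi_j(-1),\qquad
	\partial_t\theta_j'=\Im\psi_j(1),
\end{equation}
with the right-hand sides evaluated at $(M(t),\xi(t))$. Given a solution in $\mathcal M$, write $D_t=D(M(t))$ and $\Psi_t=\Psi_{M(t)}(\cdot,\xi(t))$. The radial Komatu-Loewner equation is $\partial_t\ln z=\Psi_t(z)$. To include the origin we write it as
\begin{equation}\label{E:rkl}
	\dot z=z\,\Psi_t(z),\qquad z(t)\in D_t,
\end{equation}
and we denote by $g_t(z)$ the solution which starts from $z$ at time $0$.

\begin{lemma}[The flow]\label{L:flow}
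Suppose that $M(t)$ solves \eqref{E:mm} on $[0,s]$.
\begin{enumerate}
\item[(i)] Every solution of \eqref{E:rkl} continues backward to time $0$. It continues forward to time $s$, provided that $|z(t)-\xi(t)|$ stays bounded away from zero for as long as it exists.
\item[(ii)] Let $\Omega_s$ be the set of $z\in D_0$ for which $g_t(z)$ exists on $[0,s]$. Then $\Omega_s$ contains all points of $D_0$ near the slits, and $g_s(z)$ tends to $C_j(s)$ as $z$ tends to $C_j(0)$. Moreover, $g_s$ is the canonical mapping from $\Omega_s$ onto $D_s$, and $g_s'(0)=e^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand side of \eqref{E:rkl} is jointly continuous, and holomorphic in $z$. So solutions exist locally, are unique, depend holomorphically on their initial values, and continue for as long as they keep away from $\partial D_t$.

We begin with the slits. Fix $\rho$ for the compact set $M([0,s])$. While a solution is in the $j$-th collar, write $z(t)=\lambda_j(w(t),t)$. Logarithmic differentiation gives
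\[
	\frac{\dot w}{w}=X(w,t):=\frac{\psi_j(w,t)-\partial_t\ln\lambda_j(w,t)}{ib_j(t)\,(w-w^{-1})/2}.
\]
The denominator is real on $|w|=1$, and its only zeros are simple ones at $\pm1$. The equations \eqref{E:mm} say precisely that the numerator is imaginary on $|w|=1$ and vanishes at $\pm1$. Hence $X$ is holomorphic on $A$, and $\Re X=0$ on $|w|=1$.

Near the edges of $A$ the numerator is bounded and the denominator is bounded below, uniformly in $t$. By the maximum principle $X$ is uniformly bounded on $A$. Cauchy's estimate near the unit circle then gives $|\Re X|\le L\ln|w|$ for $1<|w|<\rho$, with $L$ independent of $t$. That is,
\[
	\bigl|\partial_t\ln|w|\bigr|\le L\ln|w| .
\]
During a stay in the collar, $\ln|w|$ therefore changes at most by the factor $e^{\pm Ls}$. It follows that every solution keeps a positive distance from the slits, in either direction of time. It also follows that a solution starting close to $C_j(0)$ remains in the collar on $[0,s]$ and ends close to $C_j(s)$.

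We turn to the unit circle. Since $\partial_t|z|=|z|\,\Re\Psi_t(z)\ge0$, a solution does not approach $S^1$ backward in time. Suppose that $|z(t)-\xi(t)|\ge\eta>0$. When $1-|z|$ is small, $\Psi_t'$ is uniformly bounded on the radial segment from $z$ to $S^1$, and $\Re\Psi_t$ vanishes at its outer end. Thus $\Re\Psi_t(z)\le L'(1-|z|)$, and $1-|z|$ decays at most exponentially. This proves (i).

The map $g_s$ is holomorphic and one-to-one on the open set $\Omega_s$, and it is onto $D_s$ by (i). It fixes $0$, and $g_s'(0)=e^s$ because $\Psi_t(0)=1$. We saw that $C_j(0)$ corresponds to $C_j(s)$, so the remaining, outer boundary component of $\Omega_s$ corresponds to $S^1$.
\end{proof}

\section{Motion of moduli}\label{S:mm}

We can now state and prove the theorem of Bauer and Friedrich.

\begin{theorem}[Existence and uniqueness]\label{T:main}
The vector field in \eqref{E:mm} is locally Lipschitz on $\mathcal M\times S^1$. For every continuous $\xi:[0,\infty)\to S^1$ and every standard domain $D=D(M)$, the system \eqref{E:mm} has a unique maximal solution with $M(0)=M$. Its interval of existence is $[0,t_\xi)$, where, with $\inf\emptyset=\infty$,
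\[
	t_\xi=\inf\{\tau:\lim_{t\nearrow\tau}m_j(t)=1\text{ for some }j\}.
\]
For each $z\in D$, equation \eqref{E:rkl} has a unique solution $g_t(z)$ with $g_0(z)=z$, and its maximal interval of existence is $[0,t_z)$, where
\[
	t_z=\sup\{t\le t_\xi:\inf_{s\in[0,t]}|g_s(z)-\xi(s)|>0\}.
\]
For $t<t_\xi$ and $K_t=\{z\in D:t_z\le t\}$, the map $g_t$ is the canonical mapping from $D\setminus K_t$ onto $D_t$.
\end{theorem}

\begin{proof}
The Lipschitz property is Lemma \ref{L:lipschitz}. By the Picard-Lindel\"of theorem there is a unique maximal solution, on an interval $[0,T)$. By Lemma \ref{L:flow}(i), $g_t(z)$ can cease to exist before $T$ only if $|g_t(z)-\xi(t)|$ becomes arbitrarily small. Hence $D\setminus K_t=\Omega_t$, and Lemma \ref{L:flow} gives all the assertions on $g_t$, with $T$ in place of $t_\xi$.

It remains to show that $T=t_\xi$. No $m_j$ tends to $1$ before time $T$, so we may assume $T<\infty$. The $m_j$ are non-decreasing, because $c_j\ge0$. Suppose that all their limits at $T$ are less than $1$. Choose $r<r'<1$ with $r$ larger than these limits. By \eqref{E:bound},
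\[
	|\Psi_t|\le B:=1+\frac8{1-r'}\qquad\text{on }D_t\cap\{|z|\le r'\},\quad t<T.
\]
In particular $\dot M$ is bounded, and $M(t)$ has a limit $M(T)\in\mathbb R^{3n-3}$ with $0<m_j(T)<r$. We will show that $M(T)\in\mathcal M$. The solution then continues past $T$, which is a contradiction.

Restarting at a later time, we may assume that $BT<r'-r$. Solutions which start in the domain $\Omega=D\cap\{|z|<r\}$ have speed at most $B$ while they are in $\{|z|\le r'\}$, so they never leave that disk. By Lemma \ref{L:flow} they exist on $[0,T)$. Thus $g_t$ converges uniformly on $\Omega$ to a holomorphic function $g_T$. It is not constant, since $g_T'(0)=e^T$.

Any point of the limit arc $C_k(T)$ is the endpoint $p(T)$ of a continuous path $p(t)=\lambda_k(w,t)\in C_k(t)$, with $w$ fixed on the unit circle. For $t<T$ the function $g_t-p(t)$ has no zeros in $\Omega$. By Hurwitz's theorem neither has $g_T-p(T)$. So $g_T(\Omega)$ misses every limit arc. This allows us to exclude the three ways in which $M(T)$ could fail to lie in $\mathcal M$.

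\emph{No limit arc is a full circle.} The connected set $g_T(\Omega)$ contains $0$. Since $|g_T(z)|\ge|z|$, it also contains points of modulus greater than $m_k(T)$. It therefore meets the circle of radius $m_k(T)$, while it misses $C_k(T)$.

\emph{The limit arcs are disjoint.} Let $\Gamma\subset\Omega$ be a positively oriented Jordan curve which surrounds $C_j(0)$ and no other slit. For a path $p(t)\in C_k(t)$ as above, the winding number of $g_t\circ\Gamma$ about $p(t)$ is defined and continuous on $[0,T]$, hence constant. So $g_T\circ\Gamma$ winds once about each point of $C_j(T)$, and zero times about each point of $C_k(T)$, $k\ne j$.

\emph{No limit arc is a point.} Suppose that $C_k(T)=\{p\}$. By Lemma \ref{L:flow}(ii) and uniform convergence, $g_T(z)\to p$ as $z$ tends to $C_k(0)$. Reflection across the slit and the identity theorem give $g_T\equiv p$, which is false.

Hence $M(T)\in\mathcal M$. This contradiction shows that some $m_j(t)$ tends to $1$ as $t\nearrow T$, and so $T=t_\xi$.
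\end{proof}

\end{document}
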